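\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\oF}{\overline{F}}
\newcommand{\uF}{\underline{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sys}{\operatorname{sys}}

\begin{document}

\title[Asymptotics for integral points]{Integral points on convex curves: asymptotics and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic formula, uniform in all the parameters and with a power saving, for the largest number of integral points on a convex arc whose length, minimal radius of curvature and initial slope are prescribed. We deduce the optimal constants in the bounds of Deshouillers and Ubis.
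\end{abstract}

\maketitle

\section{Introduction}

How many points of $\Z^2$ can a strictly convex arc contain? When only its length $\ell$ is prescribed, the answer goes back to Jarn\'ik \cite{J}: for graphs $y=f(x)$ the maximum is asymptotic to $3(4\pi)^{-1/3}\ell^{2/3}$.

Flat arcs carry fewer points. Grekos \cite{G} bounded their number by a constant times $\ell r^{-1/3}$, where $r$ is the minimal radius of curvature, and showed that this order is attained when $\ell>r^{2/3+\epsilon}$. Deshouillers and Grekos \cite{DG} observed that for shorter arcs the slope matters.

Deshouillers and Ubis \cite{DU} then found the order of magnitude for every slope. Let $N_{w,\ell,r}$ be the largest number of integral points on a $\C^2$ arc with non-vanishing curvature (of either sign), length $\ell$, minimal radius of curvature $r$ and initial slope $w\in[0,1]$. They proved that, for $r\ge\ell\ge1$,
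\begin{equation}\label{DUbound}
c_1(1+M)\le N_{w,\ell,r}\le c_2(1+M),\qquad M=\min(\ell r^{-1/3},\ell\delta),
\end{equation}
where $c_1,c_2$ are unspecified positive constants and
\[
\delta=\min_{q\ge1}\,(q\ell/r+\|qw\|).
\]
Here $q$ is an integer and $\|x\|$ is the distance from $x$ to the nearest integer $[x]$.

More recently, Howard and Trifonov \cite{HT} obtained the explicit bound $2+\ell r^{-1/3}$, together with examples showing that it is close to optimal when the slope is free.

Our main result replaces \eqref{DUbound} by an asymptotic formula in the whole range of the parameters. Let us first introduce some notation. We fix an integer $q$ at which the minimum $\delta$ is attained and put
\[
L=\ell r^{-1/3},\quad D=r^{1/3}\delta,\quad \alpha=\frac{r^{1/3}\|qw\|}{\sqrt{1+w^2}},\quad \beta=\frac{q\ell\sqrt{1+w^2}}{r^{2/3}}.
\]
Thus $M=L\min(1,D)$ and $\alpha+\beta\asymp D$. Implied constants are absolute unless otherwise stated.

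The main term comes from a periodic problem. Given $h,\mu>0$ and $k\in\mathbb N$, consider the $\C^1$ graphs $y=g(x)$, over intervals of arbitrary length $X$, whose slope increases from $0$ to $k$, with $g''$ piecewise continuous and $0<\inf g''\le\sup g''\le h^{-3}$. If $n(g)$ is the number of integral points of the graph, we let
\begin{equation}\label{defH}
H(h,\mu)=\lim_{k\to\infty}\frac1{kh^2}\sup_g\left(n(g)-\frac{\mu X}h\right).
\end{equation}
We shall see that this limit exists, as does $H(\infty,\mu)=\lim_{h\to\infty}H(h,\mu)$. Finally, we define
\begin{equation}\label{defPsi}
\Psi(\alpha,\beta)=\max_{\pm}\ \sup_{0\le T\le1}\ \inf_{0<\mu\le1}\left(\mu+\int_0^TH(|\alpha\pm\beta t|,\mu)\,dt\right).
\end{equation}

\begin{theorem}[Main result]\label{main}
Uniformly for $r\ge\ell\ge1$ and $w\in[0,1]$, we have
\[
N_{w,\ell,r}=\Psi(\alpha,\beta)\,\ell r^{-1/3}+O\big(1+M^{1-1/300}\big).
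\]
\end{theorem}

The main term is of order $M$, so this is an asymptotic formula whenever $N_{w,\ell,r}$ tends to infinity. In order to evaluate it, we put
\[
A(h)=\int_0^h\frac{du}{u^3\lfloor u^{-3}\rfloor}\qquad(0\le h\le1),
\]
and we denote by $\varphi\colon[0,A(1)]\to[0,1]$ the inverse function of $A$.

\begin{theorem}[The main term]\label{mainterm}
Let $r\ge\ell\ge1$ and $w\in[0,1]$.
\begin{itemize}
\item[(i)] If $\alpha\le1$ and $A(\alpha)+\beta\le A(1)$, in particular if $\alpha+\beta\le1$, then
\[
\Psi(\alpha,\beta)=\int_0^1\varphi(A(\alpha)+\beta u)\,du.
\]
\item[(ii)] We have
\[
N_{w,\ell,r}=\frac{\ell\|qw\|}{\sqrt{1+w^2}}+\frac{q\ell^2\sqrt{1+w^2}}{2r}+O(1+LD^4).
\]
\item[(iii)] The function $H(\infty,\cdot)$ has a unique zero $\kappa$ in $(0,1]$. It satisfies $0.544<\kappa<0.845$, and
\[
N_{w,\ell,r}=\kappa\,\ell r^{-1/3}+O(1+LD^{-1/60}).
\]
\end{itemize}
\end{theorem}

From these results we obtain the asymptotically best constants in \eqref{DUbound}.

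\begin{theorem}[Optimal constants]\label{constants}
Let
\[
c_*=\sum_{k\ge2}\frac1{k^{2/3}(k-1)}-\bigg(\sum_{k\ge2}\frac1{k^{1/3}(k-1)}-2\bigg)^{1/2}=0.4762\ldots
\]
For $r\ge\ell\ge1$ and $w\in[0,1]$ we have
\[
c_*M-O\big(1+M^{1-1/300}\big)\le N_{w,\ell,r}\le M+2.
\]
Neither of the coefficients $c_*$ and $1$ can be improved: as $r\to\infty$, the ratio $N_{w,\ell,r}/M$ tends to $c_*$ for $w=0$, $\ell=r^{2/3}$, and to $1$ for $w=r^{-1/3}/2$, $\ell=r^{1/2}$.
\end{theorem}

\begin{rem}
Our arcs have affine length at most $L$. In the work of B\'ar\'any and Prodromou \cite{BP} on convex lattice polygons, where curvature is not constrained, the maximal number of vertices per unit of affine length is $3(2\pi)^{-2/3}=0.881\ldots$ The constant $\kappa$ is strictly smaller.
\end{rem}

\begin{rem}
We have not found a closed form for $\kappa$, nor for $\Psi$ outside the range of Theorem \ref{mainterm}\,(i); these quantities are determined by \eqref{defH} and \eqref{defPsi}. We do not claim that the exponents in the error terms are optimal.
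\end{rem}

The hypothesis $\ell\le r$ can be removed. For $\ell>r$ we define $N_{w,\ell,r}$ as before, among the arcs of total curvature at most $\pi$. For $0<x\le1$ we put
\[
\Theta(x)=\sup_{0\le T\le x}\ \inf_{0<\mu\le1}\big(\mu+TH(\infty,\mu)\big).
\]

\begin{theorem}[Long arcs]\label{long}
For $\ell\ge r\ge1$ and $w\in[0,1]$ we have
\[
N_{w,\ell,r}=\Theta\big(\min(1,\pi r/\ell)\big)\,\ell r^{-1/3}+O(\ell^{2/3}r^{-1/180}).
\]
Moreover $\Theta(1)=\kappa$, and $\Theta(x)\sim3(2\pi)^{-2/3}x^{1/3}$ as $x\to0$.
\end{theorem}

As $\ell/r\to\infty$, this main term becomes that of Jarn\'ik. Lastly, when $w$ is fixed and $\ell=r^\theta$, the upper and lower limits of $\log N_{w,\ell,r}/\log r$ are computed in \cite{DU}. We can now give the constant.

\begin{corollary}[Curves with fixed initial slope]\label{fixed}
Let $1/3<\theta\le1$. Then $N_{w,r^\theta,r}\sim\kappa r^{\theta-1/3}$ as $r\to\infty$ in each of the following cases: $\theta>2/3$; $\theta=2/3$ and $w$ is irrational; $\theta<2/3$ and $w$ is irrational with irrationality exponent less than $1+1/(2-3\theta)$. In particular this holds for almost every $w$. If $w=a/q$ in lowest terms and $\theta<2/3$, then
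\[
N_{w,r^\theta,r}=\tfrac12\sqrt{a^2+q^2}\;r^{2\theta-1}+O_{w,\theta}(1+r^{5\theta-3}).
\]
\end{corollary}

In the proofs we replace the constraint on the length by a price $\mu$ per unit of length. The problem then becomes almost additive with respect to the direction of the tangent, and we treat it with a subadditive and a superadditive quantity, as is usual in homogenization. For ``irrational'' slopes we conclude by a theorem of Str\"ombergsson \cite{S} on horocycles. For ``rational'' slopes we compare with the periodic problem \eqref{defH}; this parallels the approximation of pieces of horocycles by closed ones in Sarnak and Ubis \cite{SU}. The use of rational lines and of Farey tangents comes from \cite{J,G,DG,DU}.

\section{Upper bounds}

We parametrize curves by the direction of their tangent. A \emph{sector} is a map $e$ from a compact interval $J$ to $\R^2$ which, up to an element of $\GL_2(\Z)$, is either \emph{flat},
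\[
e(t)=u+tu',\qquad|\det(u,u')|=1,
\]
or \emph{circular},
\[
e(t)=R\big(\cos(\theta_0\pm t/R^2),\sin(\theta_0\pm t/R^2)\big),\qquad|J|\le\pi R^2.
\]
In both cases $|\det(e,e')|=1$ and $|\det(e(t),e(t'))|\le|t-t'|$. The \emph{width} of the sector is
\[
\Delta(e,J)=\min_{v\in\Z^2\setminus\{0\}}\ \max_{t\in J}|\det(v,e(t))|.
\]
An \emph{$e$-curve} is a continuous map $\gamma\colon J\to\R^2$ such that $\gamma'=\rho e$, with a piecewise continuous \emph{density} $\rho\ge1$. Its \emph{size} is $|\gamma|=\int_J\rho$. We denote by $n(\gamma)$ its number of integral points, the initial point being excluded.

From now on $R=r^{1/3}$, $T_0=\min(L,\pi R^2)$, and $e_+,e_-$ are the two circular sectors on $[0,T_0]$ with $\tan\theta_0=w$. An $e_\pm$-curve has initial slope $w$, radius of curvature $r\rho$ and length $R|\gamma|$. We let $N^*=N^*_{w,\ell,r}$ be the maximum of $n(\gamma)$ over the $e_\pm$-curves of size at most $L$ defined on some interval $[0,T]$. It is enough to study $N^*$, by Lemma \ref{smoothing} of the Appendix.

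Put
\[
\Delta_0=\min_{v\in\Z^2\setminus\{0\}}\big(|\det(v,e_\pm(0))|+|v|T_0/R\big).
\]
For $t\in J\subset[0,T_0]$ we have $\max_J|\det(v,e_\pm)|\asymp|\det(v,e_\pm(t))|+|v||J|/R$, whence
\begin{equation}\label{width}
\Delta(e_\pm,J)\gg\Delta_0|J|/T_0.
\end{equation}
Directly from the definition, $\Delta_0\gg D$ if $\ell\le r$, and $\Delta_0\gg R$ if $\ell\ge r$. Minkowski's theorem gives $\Delta_0\ll T_0^{1/2}$, and likewise $\Delta(e,J)\ll|J|^{1/2}$ for a flat sector.

The following bounds are of a classical kind; for $\C^2$ arcs the first one is in \cite{HT}.

\begin{proposition}[Local upper bound]\label{local}
An $e$-curve $\gamma$ on $J$ contains at most $2+\min\big(|\gamma|,(2|J||\gamma|^2)^{1/3}\big)$ integral points.
\end{proposition}

\begin{proof}
Take three consecutive integral points. They are not collinear. Let $x,x'$ be the sizes of the two arcs between them and $\tau$ the total variation of $t$ along these arcs. In terms of $s=\int\rho$ we have $d\gamma/ds=e(t(s))$, and $t(s)$ is $1$-Lipschitz. The determinant of the two chords is therefore at most
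\[
\int_{-x}^0\int_0^{x'}\min(s'-s,\tau)\,ds'\,ds\le\min\left(\frac{(x+x')^3}8,\frac{\tau(x+x')^2}4\right).
\]
It is also at least $1$. We take cube roots and sum over all triples, using H\"older's inequality for the second bound.
\end{proof}

Next we count, as in \cite{DG,DU}, the rational lines met by the curve.

\begin{proposition}[Upper bound by rational lines]\label{lines}
For $r\ge\ell\ge1$ we have $N_{w,\ell,r}\le M+2$.
\end{proposition}

\begin{proof}
The bound $L+2$ is given by Proposition \ref{local}. Let $v=(q,[qw])$, so that $|v|\le q\sqrt2$, and parametrize the arc $\Ga$ by its length $s$. The function $\det(v,\Ga(s))$ takes integral values at integral points, and it is strictly monotonic on each of at most two intervals covering $[0,\ell]$. Thus the number of integral points exceeds its total variation by at most $2$. Its derivative is bounded by $\|qw\|+|v|s/r$, so the variation is at most $\ell\delta$.
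\end{proof}

\section{Cutting and joining curves}

Throughout, $0<\mu\le2$. The \emph{value} of a curve is $n(\gamma)-\mu|\gamma|$. For $P\in\R^2$, let $F_P$ be the supremum of the values of the $e$-curves on $J$ which start at $P$, and put
\[
\oF(e,J,\mu)=\sup_PF_P,\qquad\uF(e,J,\mu)=\inf_PF_P.
\]
We write $F$ in statements which hold for both, and we omit the arguments which are clear from the context. These quantities are invariant under $\GL_2(\Z)$. The choice $\rho=1$ and Proposition \ref{local} give
\begin{equation}\label{trivial}
-\mu|J|\le\uF\le\oF\le2+\mu^{-2}|J|.
\end{equation}
If $J$ is cut into intervals $J_i$, then
\begin{equation}\label{additive}
\sum_i\uF(J_i)\le\uF(J)\le\oF(J)\le\sum_i\oF(J_i).
\end{equation}
Adding or removing an end piece $J'$ changes $\oF$ by $O(1+\mu^{-2}|J'|)$. Also, $\oF$ is convex and non-increasing in $\mu$, so that \eqref{trivial} implies
\begin{equation}\label{lipschitz}
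0\le\oF(c\mu)-\oF(\mu)\ll(1-c)(1+\mu^{-2}|J|)\qquad(1/2\le c\le1).
\end{equation}

\begin{lemma}[Comparison of sectors]\label{comparison}
Let $(e,J)$ and $(\tilde e,\tilde J)$ be sectors such that $\tilde e(\tau(t))=c(t)e(t)$, where $\tau\colon J\to\tilde J$ is an increasing bijection and $0<c_0\le c(t)\le1$. Then $\tau'=c^2$ and $F(e,J,\mu)\le F(\tilde e,\tilde J,c_0\mu)$.
\end{lemma}

\begin{proof}
The identity $\tau'=c^2$ follows by taking the determinant of each side with its derivative. An $e$-curve with density $\rho$ is then an $\tilde e$-curve with density $\rho/c^3\ge1$, and its new size is $\int_J\rho/c\le|\gamma|/c_0$.
\end{proof}

\begin{lemma}[Joining lemma]\label{joining}
Let $W\subset J$ be an interval with $|W|>0$ and let $z\in\R^2$. There is a piecewise continuous function $\sigma\ge0$ on $W$ with $\int_W\sigma e\in z+\Z^2$ and $\int_W\sigma\le3/\Delta(e,W)$. Consequently, if $W$ is an initial segment of $J$, then
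\begin{equation}\label{gap}
\oF(J)-\uF(J)\ll1+\mu^{-2}|W|+1/\Delta(e,W).
\end{equation}
\end{lemma}

\begin{proof}
The vectors $\int_W\sigma e$ with $\int_W\sigma\le1$ form a convex dense subset of the convex hull of $\{0\}\cup e(W)$, so they fill its interior. This hull has lattice width at least $\Delta(e,W)$. By the flatness theorem of Hurkens \cite{H}, a plane convex body of lattice width greater than $1+2/\sqrt3$ has an integral point in its interior. This gives the first claim.

Using the density $1+\sigma$ on $W$, we can therefore go from any point $P$ to an integral translate of any curve on the remaining part of $J$. Together with \eqref{trivial} and \eqref{additive}, this proves \eqref{gap}.
\end{proof}

For $h>0$ let $e_h(t)=(h,t/h)$. The $e_h$-curves on $[0,kh^2]$ are the graphs which appear in \eqref{defH}, and their size is $X/h$.

\begin{lemma}[The periodic problem]\label{periodic}
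The limit \eqref{defH} exists, and for every interval $J$
\begin{equation}\label{perF}
F(e_h,J,\mu)=|J|H(h,\mu)+O(1+\mu^{-2}h^2+1/h).
\end{equation}
The function $\mu+H(h,\mu)$ is convex and non-increasing in $\mu$. We have $-\mu\le H(h,\mu)\le\mu^{-2}$, $H(h,1)\le0$ and
\begin{equation}\label{Hlip}
0\le H(h,c\mu)-H(h,\mu)\ll(1-c)\mu^{-2}\qquad(1/2\le c\le1).
\end{equation}
Finally, $H(h,\mu)-C\mu^{-2}\log h$ is non-increasing in $h$ for some absolute constant $C$.
\end{lemma}

\begin{proof}
Translating $t$ by $h^2$ amounts to applying an element of $\SL_2(\Z)$. Hence $\oF([0,kh^2])$ is subadditive in $k$ and $\uF([0,kh^2])$ is superadditive. The width of $e_h$ on $[0,h^2]$ is at least $h/2$, so by \eqref{gap} their difference is bounded by the error term in \eqref{perF}. By Fekete's lemma the limit exists, and $kh^2H$ lies between these two quantities. A general interval consists of full periods and of two end pieces, to which we apply \eqref{trivial}. This proves \eqref{perF}.

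The properties in $\mu$ follow from $|\gamma|\ge|J|$, \eqref{trivial}, \eqref{lipschitz} and Proposition \ref{local}. Lemma \ref{comparison} gives $H(h,\mu)\le c^2H(ch,c\mu)$, which is at most $H(ch,\mu)+C\mu^{-2}(1-c)$ for $1/2\le c\le1$. The last claim follows.
\end{proof}

We now show that little is lost by replacing the constraint on the length by a price.

\begin{proposition}[Duality]\label{duality}
Let $T_0\ge1$, $0<\mu_0\le1$ and $E=(\mu_0^{-2}+\Delta_0^{-1})T_0^{3/4}$. Then
\[
N^*=\max_\pm\ \sup_{0\le T\le T_0}\ \min_{\mu_0\le\mu\le1}\big(\mu L+\oF(e_\pm,[0,T],\mu)\big)+O(\mu_0L+E).
\]
\end{proposition}

\begin{proof}
The upper bound is immediate. For the lower bound, fix the sign and $T$, call $m$ the inner minimum and let $\omega=T_0^{1/4}$. If $T<\omega$, then $m\ll\mu_0L+E$ by \eqref{trivial}, so we assume that $T\ge\omega$.

Say that $\gamma$ is \emph{$\mu$-good} if its value exceeds $\oF(\mu)-1$. In that case
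\[
n(\gamma)>m-1+\mu(|\gamma|-L),
\]
and \eqref{trivial}, applied to $\mu$ and to $\mu/2$, shows that $|\gamma|\ll\mu_0^{-3}T_0$. If there is a $\mu_0$-good curve of size at most $L$, we are done. We are also done if there is a $1$-good curve of size at least $L$, because cutting off a piece of size $x$ removes at most $x+2$ points.

Consider the set of $\mu\in[\mu_0,1]$ which admit a good curve of size at least $L$, and the set of those which admit a good curve of size at most $L$. They are open and cover $[\mu_0,1]$, and in the remaining case neither is empty. Hence for some $\mu$ there are $\mu$-good curves with $|\gamma_1|\ge L\ge|\gamma_2|$. Choose $s$ so that the union $\gamma_{12}$ of $\gamma_1|_{[0,s]}$ and $\gamma_2|_{[s,T]}$ has total size $L$. Let $\gamma_{21}$ be the union of the two other pieces.

Either union can be turned into an $e_\pm$-curve. Indeed, take an interval $W\subset[0,T]$ of length $\omega$ containing $s$, and add to the density a function $\sigma$ on $W$ given by Lemma \ref{joining}, so that beyond $W$ we follow an integral translate of the second piece. By \eqref{width} the size increases by $O(T_0/(\omega\Delta_0))=O(E)$. We only lose points with parameter in $W$, and by Proposition \ref{local} there are $O(1+\omega^{1/3}\mu_0^{-2}T_0^{2/3})=O(E)$ of them.

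In particular $\gamma_{21}$ has value at most $\oF(\mu)+O(E)$. The values of the two unions add up to more than $2\oF(\mu)-2$, so $\gamma_{12}$ has value at least $\oF(\mu)-O(E)$. As its size is $L$, it has at least $m-O(E)$ integral points. It remains to turn it into a curve and to cut off a piece of size $O(E)$.
\end{proof}

We shall use the following observation. In $\inf_{0<\mu\le1}(\mu L+f(\mu))$, with $f$ non-increasing, the restriction $\mu\ge\mu_0$ changes the infimum by at most $\mu_0L$.

\section{Asymptotics for ``irrational'' slopes}

Let $G=\SL_2(\R)$ and let $\mathcal X=\SL_2(\Z)\backslash G$, with its invariant probability measure. For $g\in G$ we put $e_g(t)=g\binom t1$, and we let $\sys(g)$ be the least norm of $mg$ for a non-zero integral row vector $m$. The set where $\sys<x$ has measure $O(x^2)$, so $1/\sys$ is integrable. With $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ we have $e_{gu_t}(s)=e_g(t+s)$.

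Since the modular surface has no small eigenvalue, \cite[Theorem 1]{S} gives the following. If $f$ is a function on $\mathcal X$ of class $\C^4$, whose left-invariant derivatives of order at most $4$ are bounded by $B$, then for $T\ge10$
\[
\frac1T\int_0^Tf(gu_t)\,dt=\int_{\mathcal X}f+O\big(By^{-1/2}\log^3(2+y)\big).
\]
Here $y=T\exp(-d)$, where $d$ is the distance on the modular surface from a fixed point to the image of $g_T=g\operatorname{diag}(T^{1/2},T^{-1/2})$. As $\exp(-d)\asymp\sys(g_T)^2$, we have $y\asymp\Delta^2$ with $\Delta=\Delta(e_g,[0,T])$. For $\Delta\ge1$ the error term is thus $O(B\Delta^{-9/10})$.

\begin{proposition}[Flat sectors]\label{flat}
The limit $H(\infty,\mu)$ exists, and
\begin{equation}\label{Hinfty}
H(h,\mu)=H(\infty,\mu)+O(\mu^{-2}h^{-1/10}).
\end{equation}
For any flat sector with $|J|\ge1$ and width $\Delta$ we have
\[
F(e,J,\mu)=|J|\big(H(\infty,\mu)+O(\mu^{-2}\Delta^{-1/10})\big).
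\]
\end{proposition}

\begin{proof}
Let $K$ be large. Let $U=U^{-1}$ be the open ball of radius $\epsilon K^{-2}$ about the identity of $G$, for a left-invariant Riemannian metric, where $\epsilon>0$ is a small constant. Put
\[
\overline\phi(g)=\sup_{u\in U}\oF(e_{gu},[0,K],\mu),\qquad\underline\phi(g)=\inf_{u\in U}\uF(e_{gu},[0,K],\mu).
\]
These are semicontinuous functions on $\mathcal X$, bounded by $O(\mu^{-2}K)$. We first show that their integrals are close.

Let $c=1-1/K$ and $g'=g\operatorname{diag}(1/c,c)$. For $u,u'\in U$ and $0\le t\le K$ we have
\begin{align*}
e_{gu}(t)&=(1+O(\epsilon/K))\,e_g(t+O(1)),\\
e_{g'u'}(t)&=c\,(1+O(\epsilon/K))\,e_g(t+O(1)).
\end{align*}
After removing end pieces of bounded length, these two sectors have the same directions. If $\epsilon$ is small enough, the ratio of the second to the first lies in $[1-2/K,1]$. By Lemma \ref{comparison}, \eqref{lipschitz}, and \eqref{gap} with $W=[0,1]$,
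\[
\oF(e_{gu})\le\oF(e_{g'u'})+O(\mu^{-2})\le\uF(e_{g'u'})+O(\mu^{-2}+1/\sys(g)).
\]
Hence $\overline\phi(g)\le\underline\phi(g')+O(\mu^{-2}+1/\sys(g))$. Setting $I_K=K^{-1}\int\overline\phi$ and integrating, we get $K^{-1}\int\underline\phi=I_K+O(\mu^{-2}/K)$.

Now convolve $\overline\phi$ and $\underline\phi$ on the right with a smooth probability density supported in $U$. We obtain functions $\overline f$ and $\underline f$ with the same integrals, which we can take to have derivatives $O(\mu^{-2}K^9)$ up to order $4$, and such that
\[
\underline f(g)\le F(e_g,[0,K],\mu)\le\overline f(g).
\]
For $T\ge K$, cut $[0,T]$ at the points $s+jK$, apply \eqref{additive} and \eqref{trivial}, and average over $s\in[0,K]$. Up to $O(\mu^{-2}K)$, the quantity $F(e_g,[0,T],\mu)$ then lies between the integrals of $K^{-1}\underline f(gu_t)$ and of $K^{-1}\overline f(gu_t)$ over $[0,T]$. If the width $\Delta$ is at least $1$, it follows that
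\[
T^{-1}F(e_g,[0,T],\mu)=I_K+O\big(\mu^{-2}(K^{-1}+K/T+K^8\Delta^{-9/10})\big).
\]

Every flat sector is of the form $e_g$ up to a reflection of $\Z^2$. The sector $e_h$ has width $h$ on long intervals, so for $h\ge1$
\[
H(h,\mu)=I_K+O\big(\mu^{-2}(K^{-1}+K^8h^{-9/10})\big).
\]
As $K$ is arbitrarily large, $H(\infty,\mu)$ exists and equals $I_K+O(\mu^{-2}/K)$. When $h$ or $\Delta$ is large, we conclude by choosing $K=h^{1/10}$ or $K=\Delta^{1/10}$, recalling that $T\gg\Delta^2$. Otherwise the claims follow from \eqref{trivial}.
\end{proof}

\begin{theorem}[Asymptotics for ``irrational'' slopes]\label{irrational}
If $T_0\ge1$, then
\[
N^*=L\,\Theta(T_0/L)+O\big(T_0^{1/3}L^{2/3}\Delta_0^{-1/60}\big).
\]
\end{theorem}

\begin{proof}
Both $N^*$ and the main term are $O(T_0^{1/3}L^{2/3})$, by Proposition \ref{local} and the bound $H\le\mu^{-2}$. So we may assume that $\Delta_0$ is large.

Let $\mu\le1$ and $T\le T_0$. Cut $[0,T]$ into intervals $J$ of length $T_0\Delta_0^{-1/2}$ and one shorter interval, which we treat by \eqref{trivial}. On each $J$ the sector $e_\pm$ has width $\gg\Delta_0^{1/2}$ by \eqref{width}, and angle $O(\Delta_0^{-1/2})$. The arc $e_\pm(J)$ lies between its chord and the parallel tangent. These two lines define flat sectors with the same directions as $e_\pm$, whose ratios to $e_\pm$ are $1+O(1/\Delta_0)$. We apply Lemma \ref{comparison} on both sides, then Proposition \ref{flat} and \eqref{Hlip}. Summing by \eqref{additive}, we obtain
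\[
\oF(e_\pm,[0,T],\mu)=TH(\infty,\mu)+O(\mu^{-2}T_0\Delta_0^{-1/20}).
\]
Since $\Delta_0\ll T_0^{1/2}$, the result follows from Proposition \ref{duality} with $\mu_0=(T_0/L)^{1/3}\Delta_0^{-1/60}$.
\end{proof}

\section{Asymptotics for ``rational'' slopes}

In this section $\ell\le r$, so that $T_0=L$, and $\delta$ is small. The vector $v=(q,[qw])$ is primitive, by the minimality of $\delta$. Its angle with $e_\pm(t)$ is at most $\delta$, and $|v|=q\sqrt{1+w^2}(1+O(\delta))$. Exchanging the names of the two sectors if necessary, we therefore have
\begin{equation}\label{hlinear}
h_\pm(t):=|\det(v,e_\pm(t))|=|\alpha\pm\beta\tau_\pm(t)/L|,
\end{equation}
where $\tau_\pm(0)=0$ and $\tau_\pm'=1+O(\delta)$. On an interval where $h=h_\pm$ does not vanish, an element of $\GL_2(\Z)$ whose first row is $\pm\det(v,\cdot)$ brings the sector to the form
\begin{equation}\label{adapted}
e(t)=h(t)\,(1,p(t)),\qquad p'=h^{-2}.
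\end{equation}

We begin with the case in which $w$ is very close to a rational. Here the curve can be made to cross every lattice line parallel to $v$ at an integral point.

\begin{theorem}[First asymptotics for ``rational'' slopes]\label{verynear}
For $r\ge\ell\ge1$ we have $N^*=L(\alpha+\beta/2)+O(1+LD^4)$.
\end{theorem}

\begin{proof}
We may assume that $D$, and hence $\delta$, is small. As $\ell/r\le\delta$, we have $L\beta\delta\ll\ell\delta^2\le D^3\le1$. Along an $e_\pm$-curve, $t$ is at most the size $s$ travelled so far. By \eqref{hlinear}, the total variation of $\det(v,\gamma)$ is then at most
\[
\int_0^L\big(\alpha+\beta s(1+O(\delta))/L\big)\,ds=L(\alpha+\beta/2)+O(1).
\]
The upper bound follows as in Proposition \ref{lines}.

For the lower bound we use $e_+$. The function $h=h_+$ is increasing and $h(L)\ll D$. Put $\eta=3h(L)^3\le1/2$. Define $0=t_0<t_1<\dots<t_n\le(1-\eta)L$ by $\int_{t_{j-1}}^{t_j}h=1-\eta$, with $n$ as large as possible. We take $\rho=1$ on $[0,t_1]$ and let $\gamma(t_1)$ be integral.

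On $[t_{j-1},t_j]$, for $j\ge2$, we take $\rho=1+\sigma$ with $\sigma\ge0$ and $\int\sigma h=\eta$. In the coordinates \eqref{adapted}, the abscissa increases by $1$. As $\sigma$ varies, the increment of the ordinate describes an open interval of length
\[
\eta\int_{t_{j-1}}^{t_j}h^{-2}\ge\eta(1-\eta)h(L)^{-3}>1,
\]
so we can make it an integer. Moreover
\[
\int\sigma\le\frac{\eta}{h(t_{j-1})}\le\frac\eta{1-\eta}(t_{j-1}-t_{j-2}).
\]
The resulting curve has size at most $t_n/(1-\eta)\le L$. It contains $n\ge\int_0^Lh-\eta Lh(L)-1$ integral points, which is enough.
\end{proof}

\begin{theorem}[Second asymptotics for ``rational'' slopes]\label{near}
If $r\ge\ell\ge1$, $L\ge1$ and $L^{-1/50}\le D\le L^{1/5}$, then $N^*=L\Psi(\alpha,\beta)+O(L^{11/12})$.
\end{theorem}

\begin{proof}
We may assume that $L$ is large. Since $L\le R^2$, we have $\delta=D/R\le L^{-3/10}$. By Proposition \ref{duality} with $\mu_0=L^{-1/12}$, it suffices to show that, for $T\le L$ and $\mu\le1$,
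\begin{equation}\label{goal}
\oF(e_\pm,[0,T],\mu)=\int_0^TH(|\alpha\pm\beta t/L|,\mu)\,dt+O(\mu^{-2}L^{3/4}).
\end{equation}
By \eqref{hlinear} and a change of variable, we may replace the integrand by $H(h(t),\mu)$, where $h=h_\pm$, at the cost of $O(\mu^{-2}\delta L)$.

Let $h_0=DL^{-1/3}$. Since $\alpha+\beta\asymp D$, the set where $h<h_0$ is an interval of length $O(L^{2/3})$, possibly empty, which we treat by \eqref{trivial}. The rest of $[0,T]$ consists of at most two intervals, on which $h$ is monotonic and $|h'|\ll D/L$. We cut them into $O(L^{1/3})$ intervals $J$ of length $O(L^{2/3})$ such that $h(J)=[h_1,h_2]$ with $h_2\le2h_1$.

In the coordinates \eqref{adapted} we have $e_{h_i}(h_i^2p(t))=(h_i/h(t))\,e(t)$. Lemma \ref{comparison} gives
\[
\uF(e_{h_2},J_2,\mu h_2/h_1)\le F(e,J,\mu)\le\oF(e_{h_1},J_1,\mu h_1/h_2),
\]
where $|J_i|=\int_J(h_i/h)^2=|J|(1+O(\log(h_2/h_1)))$. Let $V_J$ be the total variation of $H(\cdot,\mu)$ on $[h_1,h_2]$. From \eqref{perF} and \eqref{Hlip} we deduce that $F(e,J,\mu)-\int_JH(h(t),\mu)\,dt$ is
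\[
\ll|J|\big(V_J+\mu^{-2}\log(h_2/h_1)\big)+1+\mu^{-2}D^2+1/h_0.
\]
The last assertion of Lemma \ref{periodic} shows that $\sum_JV_J\ll\mu^{-2}\log L$. The sum of the errors is thus
\[
\ll\mu^{-2}\big(L^{2/3}\log L+L^{1/3}D^2+L^{2/3}/D\big)\ll\mu^{-2}L^{3/4},
\]
and \eqref{goal} follows from \eqref{additive}.
\end{proof}

\section{Estimates for the periodic problem}

For $h\le1$ the periodic problem is solved by a parabola, in the range of $\mu$ that we need. We write $A'(h)=1/(h^3\lfloor h^{-3}\rfloor)$.

\begin{proposition}[Parabolas]\label{parabola}
For $h\le1$ we have $H(h,\mu)\ge(h-\mu)A'(h)$, with equality if $h\le\mu\le1$.
\end{proposition}

\begin{proof}
Let $\lambda=h^{-3}$. The inequality is given by $g(x)=\lfloor\lambda\rfloor x(x-1)/2$.

Suppose that $h\le\mu\le1$ and put $\nu=\mu/h$. Then $0\le\nu-1\le\lambda^{1/3}-1\le\lfloor\lambda\rfloor/3$, so that
\begin{equation}\label{nu}
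\nu-2/3\ge(\nu-1)\lambda/\lfloor\lambda\rfloor.
\end{equation}
Take a graph as in \eqref{defH} and three consecutive integral points on it. Let $2m$ be the difference of the extreme abscissae and $d$ the difference of the slopes of the two chords. Then $d\le\lambda m$. If $m=1$, then $d$ is an integer and $d\le\lfloor\lambda\rfloor$. Otherwise $m\ge3/2$ and we can use \eqref{nu}. In both cases
\[
\nu m-1\ge(\nu-1)d/\lfloor\lambda\rfloor.
\]
The same inequality holds without the term $-1$ at each end of the graph. There $m$ is the horizontal distance from the end to the middle of the nearest chord, and $d\le\lambda m$ is the difference between the slopes of the tangent at the end and of that chord. Summing, we get
\[
n(g)-\nu X\le2-(\nu-1)k/\lfloor\lambda\rfloor.
\]
When $n(g)\le1$, this follows from $k\le\lambda X$ and \eqref{nu}. We divide by $kh^2$ and let $k\to\infty$.
\end{proof}

For $h\ge1$ we use Farey fractions. A vector with positive abscissa can be written as $z\,e_h(s)$; we call $z$ its \emph{size} and $s$ its \emph{direction}. Size is additive, and $|\det(p,p')|=zz'|s-s'|$. The size of an $e_h$-curve is that of its chord.

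We say that a vector \emph{joins} two directions $s<s'$ if it is $\xi e_h(s)+\xi'e_h(s')$ with $\xi,\xi'>(s'-s)/2$. Since $\int_s^{s'}e_h=\frac{s'-s}2(e_h(s)+e_h(s'))$, such a vector is the chord of an $e_h$-curve on $[s,s']$. We shall use the following consequences of the definition.
\begin{itemize}
\item[(a)] A vector of size $x$ and direction $s$ joins $s-\eta$ and $s+\eta'$ if $\eta,\eta'>0$ and $2x\min(\eta,\eta')>(\eta+\eta')^2$.
\item[(b)] If $p,p'$ have sizes $z,z'$ and $|\det(p,p')|=d>0$, then $\xi p+\xi'p'$ joins their directions if $2\xi z^2z'>d$ and $2\xi'zz'^2>d$. In particular, if $p,p'$ is a basis of $\Z^2$, their directions are joined by an integral vector of size at most $z+z'+1/(zz')$.
\item[(c)] Suppose that two consecutive chords meet with tangent direction $s$, and that both join their end directions. Then any vector of direction $s$ can be inserted between them as a new chord. Indeed, joining is an open condition, and by (a) this vector joins $s-\eta$ and $s+\eta$ for small $\eta$.
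\end{itemize}

The next bound, which is uniform in $h$, is what allows us to locate the optimal constant $c_*<12/25$.

\begin{proposition}[Curves with Farey tangents]\label{farey}
For every $h\ge1$ we have $H(h,12/25)\ge0$.
\end{proposition}

\begin{proof}
Put $X=25/12$. The primitive vectors of size at most $1$ correspond to the Farey fractions of order $\lfloor h\rfloor$. Two neighbours $u,v$ among them form a basis, and we may name them so that their sizes satisfy $a\le b\le1<a+b$. We are going to link their directions by a chain of integral chords, of sizes $x_i$, such that
\[
V:=X-\frac{a+b}2+\sum_i(X-x_i)\ge0.
\]
This suffices. By (c) we can insert the Farey vectors themselves as chords, and each of them is shared between two consecutive pairs. We obtain a periodic curve whose value for $\mu=1/X$ is non-negative on each period.

Write $p_j=v+ju$ and $z_j=b+ja$. By (b), the directions of $p_j$ and $p_{j+1}$ are joined by $p_j+p_{j+1}$, except when $j=0$ and $2b^2(a+b)\le1$. In this \emph{exceptional} situation we have $b<0.71$, and we use $2p_0+p_1$ instead, which lowers $V$ by $b$.

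\emph{Case 1: $2ab^2>1$.} Then $a>1/2$ and $4a^2b>1$. The single chord $2u+v$ gives $V\ge2X-4>0$.

\emph{Case 2: $2ab^2\le1$ and $a\ge1/3$.} We join $p_0$ to $p_1$, insert $p_1$, and join $p_1$ to $u$ by (b). Outside the exceptional situation this gives $V\ge25/3-f(a,b)$, where
\[
f(a,b)=\frac92(a+b)+\frac1{a(a+b)}.
\]
The function $f$ is convex. The point $(a,b)$ lies in the pentagon with vertices $(\frac13,\frac23)$, $(\frac13,1)$, $(\frac12,1)$, $(\frac45,\frac45)$, $(\frac12,\frac12)$, and $f\le8.25$ at these vertices. In the exceptional situation it lies in the quadrilateral with vertices $(\frac13,\frac23)$, $(\frac13,0.71)$, $(0.71,0.71)$, $(\frac12,\frac12)$, and $f+b<8.3$ at these vertices. Hence $V>0$.

\emph{Case 3: $a<1/3$.} Choose $Y=z_i$ in $(1.26-a/2,1.26+a/2]$. Then $Y>13/12$ and
\[
Y^2(Y+2a)>(1.26-a/2)^2(1.26+3a/2)>2.
\]
By (b) with $d=2$, the vector $p_{j+1}$ joins the directions of $p_j$ and $p_{j+2}$ for every $j\ge i$. Choose $Z=z_k=X+\theta a$ with $k\equiv i\pmod2$ and $-3/2<\theta\le1/2$, so that $Z>Y$.

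We go from $p_0$ to $p_i$ by steps of one, from $p_i$ to $p_k$ by steps of two, and from $p_k$ to $u$ by a single chord. We insert all the intermediate vectors by (c). The chords are then $p_1,\dots,p_k$, the $p_j+p_{j+1}$ for $0\le j<i$, and a last one of size at most $Z+a+1/(aZ)$. Summing the arithmetic progressions, we find, outside the exceptional situation,
\[
V\ge2X-\frac32(a+Z)+\frac1a\left(\int_b^Z(X-z)\,dz+\int_b^Y(X-2z)\,dz-\frac1Z\right).
\]
The range $b\le z\le1$ contributes $a^{-1}\int_b^1(2X-3z)\,dz\ge3(1-b)$. This is non-negative, and it is larger than $b$ in the exceptional situation. In all situations the inequality therefore holds with both lower limits replaced by $1$. Now
\begin{gather*}
\int_1^Z(X-z)\,dz=\frac{169}{288}-\frac{\theta^2a^2}2,\qquad\frac1Z=\frac{12}{25}-\frac{\theta a}{XZ},\\
\int_1^Y(X-2z)\,dz=-(Y-1)\left(Y-\frac{13}{12}\right)\ge-\left(0.26+\frac a2\right)\left(0.177+\frac a2\right).
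\end{gather*}
Consequently
\[
V\ge0.82+\frac{0.06}a-a\left(\frac74+\frac{3\theta}2+\frac{\theta^2}2\right)+\frac\theta{XZ}.
\]
The sum of the first two terms is at least $1$. If $\theta\ge0$, we get $V\ge1-7/8$. If $\theta<0$, we use $\theta^2\le-3\theta/2$ and $XZ>3$ to get $V\ge(5+\theta)/12$. Hence $V>0$.
\end{proof}

We finish with estimates for $h=\infty$. The primitive vectors with abscissa $m$ and direction in $[0,h^2)$ are counted by Euler's function of $m$. Thus, if $af(a)$ is Riemann integrable with bounded support, the sum of $f(a)$ over the sizes $a$ of the primitive vectors in one period is
\begin{equation}\label{euler}
h^2\left(\frac6{\pi^2}\int_0^\infty af(a)\,da+o(1)\right)\qquad(h\to\infty).
\end{equation}

\begin{proposition}[Bounds at infinity]\label{infinity}
For $X\ge3/2$ we have
\begin{align}
\pi^2H(\infty,\mu)&\ge3X^2-2\mu\Big(X^3+\frac{27}8\zeta(3/2)X^{-3/2}\Big),\label{lowinf}\\
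\pi^2H(\infty,1/X)&\le X^2-\frac{45}{16}X^{-4}+\frac{27}{28}X^{-7}.\label{upinf}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{lowinf}, take the primitive vectors of size at most $X$. As in \cite{DU}, we use the sums of two neighbours as tangent directions; these sums have size in $(X,2X]$. If $u$ has size $a$, the two adjacent tangent directions are thus at distances $\eta,\eta'\in[1/(2aX),1/(aX))$ from that of $u$. It follows that $(\eta+\eta')^2/(2\min(\eta,\eta'))<9/(4aX)$. By (a) they are joined by $ku$ with $k=1+\lfloor9/(4a^2X)\rfloor$. We conclude by \eqref{euler} and the identity $\int_0^\infty a^2\lfloor c^2/a^2\rfloor\,da=\zeta(3/2)c^3/3$.

For \eqref{upinf}, let $\mu=1/X$. Let $\xi(t)\in(0,\infty]$ be the least size $a$ of a primitive vector whose direction is within $a/2$ of $t$. Consider the arc of an $e_h$-curve between two consecutive integral points. Let $I$ be its parameter interval, $x$ and $s$ the size and direction of its chord, and $a$ the size of the primitive vector of direction $s$. The parameter $t$ is a $1$-Lipschitz function of the size travelled, and its mean is $s$. So $I\subset[s-x/2,s+x/2]$, and $\int_I(\mu-1/\xi)_+\le(\mu a-1)_++\mu(x-a)$. In other words,
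\[
1-\mu x\le(1-\mu a)_+-\int_I(\mu-1/\xi(t))_+\,dt.
\]
We sum over the arcs, whose chords have distinct directions. The two end pieces of the curve cost at least $\mu$ per unit of $t$. If $P_h(Y)$ is the density of the periodic set $\{\xi>Y\}$, we obtain from \eqref{euler}
\[
H(h,1/X)\le\frac{X^2}{\pi^2}+o(1)-\int_X^\infty P_h(Y)\,\frac{dY}{Y^2}.
\]

Let $Y\ge3/2$ and let $u$ be primitive, with size $a\le\frac32Y^{-2}$ and direction $s$. Any other primitive vector of size at most $Y$ has its direction at distance at least $1/(aY)$ from $s$. Therefore $\xi(t)>Y$ whenever
\[
a/2<|t-s|<1/(aY)-Y/2.
\]
The sets of $t$ attached to two such vectors are disjoint, because $a+a'\le Y$ implies $1/(aY)+1/(a'Y)\le1/(aa')$. By \eqref{euler},
\[
\liminf_{h\to\infty}P_h(Y)\ge\frac6{\pi^2}\int_0^{\frac32Y^{-2}}\Big(\frac2Y-aY-a^2\Big)da=\frac6{\pi^2}\Big(\frac{15}{8Y^3}-\frac9{8Y^6}\Big),
\]
and Fatou's lemma gives \eqref{upinf}.
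\end{proof}

\section{Proofs of the main results}

We first explain how to pass from $N^*$ to $N$. The function $\Psi$ is continuous for $\alpha\ge0$, $\beta>0$. Indeed, the restriction $\mu\ge\mu_0$ changes it by at most $\mu_0$, and for such $\mu$ the integrals $\pm\beta^{-1}\int_\alpha^{\alpha\pm\beta T}H(|u|,\mu)\,du$ are equicontinuous in $(\alpha,\beta)$. Replacing $(\ell,r)$ by $(c\ell,cr)$ does not change $\delta$, $q$ or $\ell/r$. By Lemma \ref{smoothing}, letting $c$ decrease to $1$, it is therefore enough to prove each asymptotic formula for $N^*$. Since $0\le\Psi\le1$ and $N^*\le L+2$, we may also assume that $L$ is large when $\ell\le r$.

\begin{proof}[Proof of Theorem \ref{mainterm}]
We begin with a general lower bound. Suppose that $H(h,\mu)\ge n(h)-\mu\rho(h)$ for all $h$ and $\mu\le1$, where $n$ and $\rho\ge1$ are bounded measurable functions. Choosing $T\le1$ so that $\int_0^T\rho(\alpha+\beta t)\,dt=1$, we get
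\begin{equation}\label{primal}
\Psi(\alpha,\beta)\ge\int_0^Tn(\alpha+\beta t)\,dt.
\end{equation}
By Proposition \ref{parabola}, for $h\le1$ we may take $\rho(h)=A'(h)$ and $n(h)=hA'(h)$. For $h>1$ we take the right tangent line of the convex function $H(h,\cdot)$ at $12/25$. Then $\rho(h)\ge1$ by Lemma \ref{periodic}, and $n(h)\ge\frac{12}{25}\rho(h)$ by Proposition \ref{farey}.

In the situation of (i), let $h_1=\varphi(A(\alpha)+\beta)$. Then \eqref{primal} reads $\Psi\ge\beta^{-1}\int_\alpha^{h_1}h\,dA(h)$, which is the stated integral. Conversely, given the sign and $T$, let $\mu$ be the minimum of $1$ and $\max_{t\le T}|\alpha\pm\beta t|$. We may assume that $\mu>0$. By Proposition \ref{parabola} and the inequality $H(h,1)\le0$, the integrand in \eqref{defPsi} is non-positive. The values of $|\alpha\pm\beta t|$ cover $[\alpha,\mu]$, so the expression in \eqref{defPsi} is at most
\[
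\mu+\frac1\beta\int_\alpha^\mu(h-\mu)\,dA(h)=\frac1\beta\int_\alpha^{h_1}h\,dA(h)+\frac1\beta\int_{h_1}^\mu(h-\mu)\,dA(h).
\]
The last integral is non-positive, whichever of $h_1$ and $\mu$ is larger. This proves (i); the particular case $\alpha+\beta\le1$ comes from $A'\ge1$.

Part (ii) is Theorem \ref{verynear}.

For (iii), recall that $\mu+H(\infty,\mu)$ is convex and non-increasing, and that $H(\infty,12/25)\ge0\ge H(\infty,1)$. So $\kappa$ exists and is unique. Taking $\mu=\kappa$ gives $\Theta(1)\le\kappa$. If $-\rho\le-1$ is the slope of a supporting line of $H(\infty,\cdot)$ at $\kappa$, taking $T=1/\rho$ gives $\Theta(1)\ge\kappa$. The asymptotic formula now follows from Theorem \ref{irrational} and $\Delta_0\gg D$. Finally, \eqref{lowinf} with $X=15/7$ shows that $H(\infty,0.544)>0$. In particular $\kappa>0.544$. Either $\kappa\le2/3$, or \eqref{upinf} with $X=3/2$ gives $\kappa\le2/3+H(\infty,2/3)<0.845$.
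\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $D\le L^{-1/50}$, Theorem \ref{mainterm}\,(i) and $A'(h)=1+O(h^3)$ give $\Psi=\alpha+\beta/2+O(D^4)$. We apply Theorem \ref{verynear} and note that $LD^4=MD^3\le M^{1-3/50}$.

If $L^{-1/50}\le D\le L^{1/5}$, then $M\ge L^{49/50}$ and we apply Theorem \ref{near}.

If $D\ge L^{1/5}$, we use $\int_0^1|\alpha\pm\beta t|^{-1/10}dt\ll D^{-1/10}$. Restricting $\mu$ to $[D^{-1/30},1]$, we deduce from \eqref{Hinfty} that $\Psi=\Theta(1)+O(D^{-1/30})$. Theorem \ref{irrational} then gives the result, with an error $O(LD^{-1/60})=O(M^{1-1/300})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constants}]
The upper bound is Proposition \ref{lines}. Put $y=\sqrt2\alpha+\beta$, so that $D\le y$. For the lower bound it is enough to show that $\Psi(\alpha,\beta)\ge c_*\min(1,y)$. We use Lemma \ref{phi} of the Appendix.

Suppose that the hypothesis of Theorem \ref{mainterm}\,(i) fails. Then the path $\alpha+\beta t$ in \eqref{primal} runs over the whole of $[\alpha,1]$, if $\alpha<1$, and continues in $h>1$. On the first part, the ratio of $\int n$ to $\int\rho$ is the mean of $\varphi$ on $[A(\alpha),A(1)]$. As $\varphi$ is increasing and $A(1)\ge1$, this mean is at least $\int_0^1\varphi=c_*$. On the second part the ratio is at least $12/25>c_*$. Hence $\Psi\ge c_*$.

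Suppose now that the hypothesis holds. The formula for $\Psi$ is increasing in $\alpha$ and $\beta$, so we may assume that $y\le1$. We have $A(\alpha)\ge\alpha$, $1/2\le\varphi'\le1$ and $\alpha+\beta u-yu=\alpha(1-\sqrt2u)$. Therefore
\[
\Psi(\alpha,\beta)-\int_0^1\varphi(yu)\,du\ge\alpha\left(\frac1{4\sqrt2}-\frac{(\sqrt2-1)^2}{2\sqrt2}\right)\ge0,
\]
and Lemma \ref{phi} gives $\Psi\ge c_*y$.

In the first example we have $q=1$, $\alpha=0$, $\beta=D=1$ and $\Psi=c_*$. In the second one $q=1$ for large $r$, and $\beta\to0$, while $\alpha$, $D$ and $\Psi$ tend to $1/2$. In both of them $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
For $\ell\ge r$ we have $T_0\asymp R^2$ and $\Delta_0\gg R$, so the formula is Theorem \ref{irrational}. We have already seen that $\Theta(1)=\kappa$. For small $x$, the choice $\mu=(2x/\pi^2)^{1/3}$ and \eqref{upinf} give $\Theta(x)\le3(2\pi)^{-2/3}x^{1/3}$. For the reverse inequality, take $T=x$ and choose a large $X$ for which the coefficient of $-\mu$ in \eqref{lowinf} equals $\pi^2/x$. Then $\Theta(x)\ge3xX^2/\pi^2$ and $X^3\sim\pi^2/(2x)$.
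\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]
By Theorem \ref{mainterm}\,(iii), we have to check that $D\to\infty$ in the three cases. We have $D=\min_q(qr^{\theta-2/3}+r^{1/3}\|qw\|)$, which settles the first two. If $b$ is larger than the irrationality exponent of $w$, then $\|qw\|\gg_{w,b}q^{1-b}$, and so
\[
D\gg_{w,b}r^{1/3-(1-\theta)(1-1/b)}.
\]
The exponent is positive for $b<1+1/(2-3\theta)$. Almost every $w$ has irrationality exponent $2$, which satisfies this inequality. If $w=a/q$, the minimum $\delta$ is attained at $q$ for large $r$, and we apply Theorem \ref{mainterm}\,(ii).
\end{proof}

\section{Appendix}

\begin{lemma}[Smoothing]\label{smoothing}
We have $N_{w,\ell,r}\le N^*_{w,\ell,r}+1$. If $c>1$ is close enough to $1$, then $N^*_{w,c\ell,cr}\le N_{w,\ell,r}+3$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, take an optimal curve for $N^*_{w,c\ell,cr}$. Cut off a final piece of size at most $1$, so that the length becomes less than $\ell$ and the total curvature less than $\pi$. We lose at most three points.

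The curve is a primitive of $\varrho(\theta)(\cos\theta,\sin\theta)$, with $\varrho\ge cr$ piecewise continuous. Replace $\varrho$ by a continuous function, at least $cr$, which is close to it in $L^1$. The chord between two consecutive integral points is slightly modified. We restore it by adding to $\varrho$ a small linear combination of two fixed continuous functions, supported inside the corresponding interval, whose integrals against $(\cos\theta,\sin\theta)$ are linearly independent.

After a translation we have a $\C^2$ curve through the same integral points, with initial slope $w$, length less than $\ell$ and $\varrho>r$. Finally we prolong it over a short interval of angles. There we choose a continuous $\varrho\ge r$ which takes the value $r$ and brings the length to $\ell$.
\end{proof}

\begin{lemma}[The function $\varphi$]\label{phi}
We have $\int_0^1\varphi=c_*$, and $\int_0^y\varphi\ge c_*y^2$ for $0\le y\le1$.
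\end{lemma}

\begin{proof}
For $(k+1)^{-1/3}\le h\le k^{-1/3}$ we have
\begin{equation}\label{Aexplicit}
A(k^{-1/3})-A(h)=\frac{h^{-2}-k^{2/3}}{2k},\qquad\int_h^{k^{-1/3}}u\,dA(u)=\frac{h^{-1}-k^{1/3}}k.
\end{equation}
Let $S_j=\sum_{k\ge2}k^{-j/3}/(k-1)$, so that $S_1=3.2811\ldots$ and $S_2=1.6081\ldots$ By partial summation, $2A(1)=S_1-1$ and $\int_0^1u\,dA(u)=S_2-1$. The case $k=1$ of \eqref{Aexplicit} then gives $\varphi(1)^{-2}=S_1-2$ and
\[
\int_0^1\varphi=\int_0^{\varphi(1)}u\,dA(u)=S_2-\sqrt{S_1-2}=c_*.
\]

Since $\varphi(u)\le u$, we have $\varphi'(u)\ge1-\varphi(u)^3\ge1-u^3$. Hence $\int_0^y\varphi\ge y^2/2-y^5/20$, which is at least $c_*y^2$ for $y\le0.77$. From \eqref{Aexplicit} with $k=1,2$ we find $\varphi(0.77)<0.727$ and $\varphi(0.85)<0.796$. As $u-\varphi(u)$ is non-decreasing, it follows that $\varphi(u)\le0.95u\le2c_*u$ on $[0.77,1]$. For $y\ge0.77$ we thus have $\int_0^y\varphi=c_*-\int_y^1\varphi\ge c_*y^2$.
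\end{proof}

\end{document}
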